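\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}

\newcommand{\pref}[1]{\textup{(\ref{#1})}}
\newcommand{\phase}[1]{\[\textbf{#1}\]}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\cB}{\mathcal{B}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\SymGrp}{S}
\DeclareMathOperator{\Perm}{Perm}
\DeclareMathOperator{\Exp}{Exp}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\cl}{cl}

\title[A dichotomy for graph growth]{The graph growth of a permutation group is exponential or at most polynomial}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
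The graph growth of a permutation group $L$ measures how large a vertex-stabiliser can be, in terms of the number of vertices, in a connected vertex-transitive graph with local action $L$. We prove that the graph growth of $L$ is exponential if some normal subgroup of $L$ acts unfaithfully on one of its orbits, and that it is at most polynomial otherwise. This confirms a conjecture of Mitrovi\'c and Verret, extends it to intransitive groups, and shows that no group has growth strictly between polynomial and exponential. We also prove a polynomial lower bound, which determines the graph growth of every group that is not semiprimitive, and we deduce a second conjecture of Mitrovi\'c and Verret: almost all transitive permutation groups have exponential graph growth.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, groups are finite and act on the right, graphs are finite and simple, and logarithms are to base $2$. We write $V\Gamma$ for the vertex set of a graph $\Gamma$ and $\Gamma(v)$ for the neighbourhood of a vertex $v$. If a group $G$ acts on a set, then $G_v$ is the stabiliser of $v$, $v^G$ is its orbit, and $G_{(S)}$ is the pointwise stabiliser of a subset $S$.

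By a theorem of Tutte \cite{Tutte47,Tutte59}, vertex-stabilisers in connected $3$-valent arc-transitive graphs have order at most $48$. No such bound exists in valency $4$, and what can be said in general depends on how a stabiliser acts on the neighbours of its vertex. Let $L$ be a permutation group. We call $(\Gamma,G)$ a \emph{locally-$L$ pair} if $\Gamma$ is a connected graph, $G\leq\Aut(\Gamma)$ is transitive on $V\Gamma$, and the group $G_v^{\Gamma(v)}$ induced by $G_v$ on $\Gamma(v)$ is permutation isomorphic to $L$. If $|G_v|$ is bounded over all such pairs, then $L$ is \emph{graph-restrictive}, or has \emph{constant graph growth}.

Semiregular groups are easily seen to be graph-restrictive, and no other intransitive group is \cite{SV}. A transitive group is \emph{semiprimitive} if its intransitive normal subgroups are all semiregular. Poto\v{c}nik, Spiga and Verret \cite{PSV12} proved that transitive graph-restrictive groups are semiprimitive and conjectured the converse, which contains the Weiss conjecture on primitive groups. In \cite{PSV14} they began to study how fast $|G_v|$ can grow for the remaining groups.

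\begin{defn}
A permutation group $L$ has \emph{exponential graph growth} if, for some $c>1$, there are locally-$L$ pairs $(\Gamma,G)$ with $|V\Gamma|$ arbitrarily large and $|G_v|\geq c^{|V\Gamma|}$. It has \emph{at most polynomial graph growth} if, for some $C$, all locally-$L$ pairs satisfy $|G_v|\leq|V\Gamma|^C$. If moreover, for some $\alpha>0$, there are locally-$L$ pairs with $|V\Gamma|$ arbitrarily large and $|G_v|\geq|V\Gamma|^\alpha$, then $L$ has \emph{polynomial graph growth}.
\end{defn}

Graph growth is never faster than exponential \cite[Theorem 5]{PSV14}. Exponential growth was established in \cite{PSV14} for imprimitive wreath products and for certain groups with two blocks, and by Hujdurovi\'c, Poto\v{c}nik and Verret \cite{HPV} for three groups of degree $6$. The most general result known to us is due to Mitrovi\'c and Verret \cite[Theorem 1.2]{MV}: a transitive group $L$ on $\Omega$ has exponential graph growth if $L_{(\Omega\setminus B)}\neq1$ for some nontrivial block $B$. In the other direction, polynomial upper bounds were known for special families of groups \cite{Verret}, and it was asked in \cite[Question 4]{PSV14} whether growth strictly between polynomial and exponential can occur.

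Call a permutation group \emph{orbit-faithful} if each of its normal subgroups $N$ acts faithfully on every $N$-orbit. Our main result shows that this property decides whether the graph growth is exponential.

\begin{thm}\label{Main}
Let $L$ be a permutation group of degree $d$, not necessarily transitive.
\begin{enumerate}
\item\label{Main-exp} If $L$ is not orbit-faithful, then $L$ has exponential graph growth.
\item\label{Main-upper} If $L$ is orbit-faithful, then every locally-$L$ pair $(\Gamma,G)$ satisfies $|G|\leq|V\Gamma|^C$, where $C$ depends only on $d$.
\item\label{Main-lower} If $L$ has an intransitive normal subgroup that is not semiregular, then for some $\alpha>0$ there are locally-$L$ pairs $(\Gamma,G)$ with $|V\Gamma|$ arbitrarily large and $|G_v|\geq|V\Gamma|^\alpha$.
\end{enumerate}
\end{thm}

Part \pref{Main-upper} depends on the classification of finite simple groups; the other two parts are elementary. Part \pref{Main-lower} was previously known for transitive groups with a system of two blocks \cite[Section 4]{PSV14}. For transitive groups, the first two parts give \cite[Conjecture 1.3]{MV}.

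\begin{cor}\label{Conj}
A transitive permutation group $L$ has exponential graph growth if and only if it has a proper block $B$ with $N_{(B)}\neq1$, where $N$ is the kernel of $L$ on the block system containing $B$. If there is no such block, then $L$ has at most polynomial graph growth.
\end{cor}

\begin{proof}
If $N_{(B)}\neq1$, then $N$ is unfaithful on each of its orbits in $B$. Conversely, if a normal subgroup of $L$ is unfaithful on its orbit $B$, then $B$ is a proper block and that subgroup lies in the corresponding kernel $N$, so $N_{(B)}\neq1$. Now apply Theorem~\ref{Main}.
\end{proof}

The theorem of Mitrovi\'c and Verret is the case in which a nontrivial element of $N$ fixes all blocks but one pointwise; we need only one block to be fixed. For example, let $P$ be primitive of degree $k\geq3$, and let $L=C_2^{k-1}\rtimes P\leq C_2\wr P$, where $C_2^{k-1}$ consists of the even permutations in the base group. The only nontrivial blocks of $L$ are the $k$ natural pairs, so \cite[Theorem 1.2]{MV} does not apply, but Corollary~\ref{Conj} gives exponential growth.

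Theorem~\ref{Main} also settles the type of growth of every group that is not semiprimitive.

\begin{cor}
Let $L$ be a permutation group that is neither semiregular nor semiprimitive. The graph growth of $L$ is polynomial if $L$ is orbit-faithful, and exponential otherwise.
\end{cor}

Semiprimitive groups are orbit-faithful, so their growth is at most polynomial. We do not prove that it is constant, which is the conjecture of \cite{PSV12}. A group whose growth is not constant, polynomial or exponential would have to be a counterexample to that conjecture.

Finally, let $\Perm(n)$ count the transitive groups of degree at most $n$ up to permutation isomorphism, and let $\Exp(n)$ count those with exponential graph growth. On the basis of data for degrees up to $47$, it was conjectured in \cite[Conjecture 1.5]{MV} that $\Exp(n)/\Perm(n)\to1$. We prove this in a quantitative form.

\begin{thm}\label{AlmostAll}
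For all sufficiently large $n$,
\[1-\frac{\Exp(n)}{\Perm(n)}\leq2^{-n^2/(100\log^2n)}.\]
\end{thm}

In Section~\ref{SecPairs} we construct the graph-group pairs that we need and deduce Theorem~\ref{Main}\pref{Main-lower}. Part \pref{Main-exp} is proved in Section~\ref{SecExp}. Part \pref{Main-upper} is proved in Section~\ref{SecUpper}, after some preliminaries in Section~\ref{SecLinear}, and Theorem~\ref{AlmostAll} is proved in Section~\ref{SecCount}.

\section{Some families of graph-group pairs}\label{SecPairs}

In this section, $L$ is a permutation group on a set $\Omega$ of size $d$, $N$ is an intransitive normal subgroup of $L$, and $\cB$ is the set of $N$-orbits. Our graphs are modelled on the Praeger--Xu graphs \cite{PX}, as used in \cite[Section 4]{PSV14} for $|\cB|=2$, and on the construction of large stabilisers in \cite{PSV12}. In place of a cycle we use a coloured tree.

\begin{defn}
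A \emph{frame} is a tree $T$ with root $0$, together with
\begin{enumerate}
\item a proper edge-colouring by $\cB$ in which every colour occurs at $0$;
\item an action of $L/N$ on $T$ fixing $0$, in which each $\ell\in L$ sends edges of colour $B$ to edges of colour $B^\ell$.
\end{enumerate}
For $B\in\cB$, let $\sigma_B$ be the permutation of $VT$ that swaps the ends of each edge of colour $B$ and fixes all other vertices, and let $Q(T)=\langle\sigma_B:B\in\cB\rangle$. For a vertex $x\neq0$, let $\beta(x)$ be the colour of the first edge on the path from $0$ to $x$.
\end{defn}

Note that $Q(T)$ is transitive on $VT$, that $\ell^{-1}\sigma_B\ell=\sigma_{B^\ell}$, and that $\beta(x^\ell)=\beta(x)^\ell$. The star with $|\cB|$ edges is a frame. We also need large frames for which $Q(T)$ is small.

\begin{lem}\label{Frames}
Let $B_0\in\cB$. There are a constant $c$ and frames $T$ with $m=|VT|$ arbitrarily large such that $|Q(T)|\leq c^m$ and at least $m/2$ vertices $x$ satisfy $\beta(x)\in B_0^L$.
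\end{lem}

\begin{proof}
A \emph{slot} is a pair $(x,B)$ such that the colour $B$ does not occur at $x$. Call it \emph{good} if $\beta(x)\in B_0^L$. We construct frames $T_0,T_1,\ldots$, each with at least two slots and at least one good slot. Let $T_0$ be the star, which has these properties because $|\cB|\geq2$.

Given $T_j$, let $O$ be an $L$-orbit of good slots. Form $T_{j+1}$ on the vertex set $VT_j\times(\{\infty\}\cup O)$ from $1+|O|$ copies of $T_j$ by adding, for each $o=(x,B)\in O$, an edge of colour $B$ between $(x,\infty)$ and $(x,o)$. With root $(0,\infty)$ and the coordinatewise action of $L$, this is a frame. Every vertex in a copy indexed by $O$ has its $\beta$-value in $B_0^L$, and these copies contain at least half of the vertices. If $T_j$ has $s\geq2$ slots, then $T_{j+1}$ has $s(1+|O|)-2|O|\geq s$ slots, and each copy indexed by $O$ retains $s-1\geq1$ slots, all good.

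Let $m_j=|VT_j|$. The projection $VT_{j+1}\to VT_j$ commutes with every $\sigma_B$, and its fibres have size at most $1+|L|$. Hence $|Q(T_{j+1})|\leq|Q(T_j)|\,((1+|L|)!)^{m_j}$. Since $m_{j+1}\geq2m_j$, it follows that $|Q(T_j)|\leq m_0!\,((1+|L|)!)^{m_j}$.
\end{proof}

\begin{lem}\label{Pairs}
Let $T$ be a frame with $m$ vertices and let $Q=Q(T)$. There are a locally-$L$ pair $(\Delta,H)$ and a normal subgroup $K$ of $H$ with the following properties.
\begin{enumerate}
\item\label{Pairs-order} $m\leq|V\Delta|\leq|Q|d^m$.
\item\label{Pairs-stab} $|H_v|\geq\prod_{x\neq0}|N_{\omega_x}|$ for any choice of points $\omega_x\in\beta(x)$.
\item\label{Pairs-orbits} The $K$-orbits can be labelled $\Delta_q$ $(q\in Q)$ so that, for each $v\in\Delta_q$, the orbits meeting $\Gamma_v:=\Delta(v)$ are precisely the $\Delta_{q\sigma_B}$ with $B\in\cB$.
\item\label{Pairs-g} If $N$ is unfaithful on $B\in\cB$, then some $g\in K\setminus\{1\}$ fixes $\Delta_1\cup\Delta_{\sigma_B}$ pointwise.
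\end{enumerate}
\end{lem}

\begin{proof}
Let $*$ be a new point, fixed by $L$, and put $\beta(0)=\{*\}$. The vertices of $\Delta$ are the pairs $(q,\phi)$, where $q\in Q$ and $\phi\colon VT\to\Omega\cup\{*\}$ satisfies $\phi(i)\in\beta(i^q)$ for all $i\in VT$. One may think of $i$ as a lamp which stands at $i^q$ and displays $\phi(i)$. The unique $i$ with $i^q=0$ is called \emph{active}. Let $\Delta_q$ be the set of vertices with first coordinate $q$. Part \pref{Pairs-order} is clear.

For $v=(q,\phi)$ and $\omega\in B\in\cB$, define $v\cdot\omega=(q\sigma_B,\phi')$, where
\[\phi'(i)=\begin{cases}\omega&\text{if }i^q=0,\\ *&\text{if }i^{q\sigma_B}=0,\\ \phi(i)&\text{otherwise.}\end{cases}\]
This is a vertex, because $\beta(0^{\sigma_B})=B$ and $\beta(x^{\sigma_B})=\beta(x)$ for $x\notin\{0,0^{\sigma_B}\}$. If $j$ is active in $v\cdot\omega$, then $\phi(j)\in B$ and $(v\cdot\omega)\cdot\phi(j)=v$. So joining $v$ to every $v\cdot\omega$ defines a graph $\Delta$, and $\omega\mapsto v\cdot\omega$ is a bijection from $\Omega$ to $\Delta(v)$.

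Let $a=(a_i)\in N^{VT}$, $r\in Q$ and $\ell\in L$ act on $V\Delta$ by
\begin{align*}
(q,\phi)^a&=\bigl(q,\ i\mapsto\phi(i)^{a_i}\bigr),\\
(q,\phi)^r&=\bigl(r^{-1}q,\ i\mapsto\phi(i^{r^{-1}})\bigr),\\
(q,\phi)^\ell&=\bigl(\ell^{-1}q\ell,\ i\mapsto\phi(i^{\ell^{-1}})^\ell\bigr).
\end{align*}
If $i$ is active in $v$, then
\begin{equation}\label{Local}
(v\cdot\omega)^a=v^a\cdot\omega^{a_i},\qquad(v\cdot\omega)^r=v^r\cdot\omega,\qquad(v\cdot\omega)^\ell=v^\ell\cdot\omega^\ell.
\end{equation}
So these permutations generate a group $H\leq\Aut(\Delta)$. Those of the first kind form a normal subgroup $K$, which is isomorphic to $N^{VT}$ because every lamp displays every point of $\Omega$ at some vertex. The $K$-orbits are the sets $\Delta_q$, which proves \pref{Pairs-orbits}. As $Q$ permutes these sets transitively, $H$ is transitive on $V\Delta$.

By \pref{Pairs-orbits}, each component of $\Delta$ meets every $\Delta_q$. The $i$th factor of $K$ fixes $\Delta_q$ pointwise when $i^q=0$, and so it preserves every component. Thus $K$ preserves every component, and $\Delta$ is connected.

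Let $v=(1,\phi)$ and identify $\Delta(v)$ with $\Omega$. By \eqref{Local}, $H_v^{\Delta(v)}\leq L$. If $\ell\in L$, then $v^\ell\in\Delta_1$, so $v^{\ell a}=v$ for some $a\in K$ with $a_0=1$, and $\ell a$ induces $\ell$ on $\Delta(v)$. Hence $(\Delta,H)$ is locally-$L$. Part \pref{Pairs-stab} holds because $K_v=N\times\prod_{x\neq0}N_{\phi(x)}$. For \pref{Pairs-g}, take $g=(a_i)$ with $1\neq a_0\in N_{(B)}$ and $a_i=1$ for $i\neq0$. The lamp $0$ displays $*$ on $\Delta_1$ and a point of $B$ on $\Delta_{\sigma_B}$, so $g$ fixes both sets pointwise.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Main}\pref{Main-lower}]
Let $N$ be an intransitive normal subgroup of $L$ with a nontrivial point-stabiliser on its orbit $B_0$. By normality, $N_\omega\neq1$ whenever $\omega$ lies in a member of $B_0^L$. Applying Lemma~\ref{Pairs} to the frames of Lemma~\ref{Frames} gives locally-$L$ pairs with $m\leq|V\Delta|\leq(cd)^m$ and $|H_v|\geq2^{m/2}$, for arbitrarily large $m$.
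\end{proof}

\section{Proof of Theorem~\ref{Main}\pref{Main-exp}}\label{SecExp}

Let $N$ be a normal subgroup of $L$ that is unfaithful on its orbit $B$. Then $N$ is intransitive. Fix $\Delta$, $H$, $K$ and $g$ as in Lemma~\ref{Pairs}, with $T$ the star. As in \cite{HPV,MV}, we look for many automorphisms of bounded support. We obtain them by cutting a lift of $g$ into independent pieces in a suitable cover of $\Delta$.

\phase{Phase I: The graph $\Gamma$}

Let $\Sigma$ be the graph whose vertices are the $K$-orbits, with $\Delta_q$ adjacent to each $\Delta_{q\sigma_{B'}}$ for $B'\in\cB$. It is a connected Cayley graph of valency $|\cB|\geq2$, so it has no bridge. The group $H$ acts on $\Sigma$, with $K$ acting trivially. Each edge $uv$ of $\Delta$ lies over an edge $\overline{uv}$ of $\Sigma$, and by Lemma~\ref{Pairs}\pref{Pairs-orbits}, a walk in $\Sigma$ starting at $v^K$ lifts to a walk in $\Delta$ starting at $v$.

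Label the $t\geq3$ edges of $\Sigma$ as $e_i$ with $i\in\ZZ/t\ZZ$, and let $M$ be a positive integer. Let $s(e_i)$ be the involution of $\ZZ/tM\ZZ$ that swaps $a$ and $a+1$ for every $a\equiv i\pmod t$, and let $S$ be the group generated by these involutions. (They come from the Coxeter generators of the affine symmetric group.) The involutions other than $s(e_i)$ preserve each interval $\{a+1,\ldots,a+t\}$ with $a\equiv i\pmod t$, and they act in the same way on all these intervals. Hence
\begin{equation}\label{Parabolic}
|\langle s(e_j):j\neq i\rangle|\leq t!\qquad\text{for every }i.
\end{equation}

Let $W$ be the group of all functions $H\to S$, with $H$ acting on it by $w^h(y)=w(hy)$. For an edge $e$ of $\Sigma$, define an involution $\zeta(e)\in W$ by $\zeta(e)(y)=s(e^y)$. Then $\zeta(e)^h=\zeta(e^h)$. Let $\widetilde\Delta$ be the graph on $V\Delta\times W$ in which $(u,w)$ is adjacent to $(v,w\zeta(\overline{uv}))$ for each edge $uv$ of $\Delta$. Fix $v_0\in\Delta_1$ and let $\Gamma$ be the component of $\widetilde\Delta$ containing $x_0=(v_0,1)$. The first coordinate gives a covering projection $\pi\colon\Gamma\to\Delta$.

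\begin{claim}\label{Large}
$|V\Gamma|\geq tM$.
\end{claim}

\begin{proof}
Define the \emph{level} of $(v,w)$ to be the image of $0\in\ZZ/tM\ZZ$ under $w(1)$. Crossing an edge that lies over $e_i$ changes the level from $a$ to $a^{s(e_i)}$, and $a$ is moved only by $s(e_{a-1})$ and $s(e_a)$. Suppose that $(v,w)\in V\Gamma$ has level $a$. Since $e_{a-1}$ is not a bridge, there is a walk in $\Sigma$ from $v^K$ that avoids $e_{a-1}$ and uses $e_a$ exactly once, as its last edge. Lifting it, we reach a vertex of $\Gamma$ of level $a+1$. So all $tM$ levels occur in $\Gamma$.
\end{proof}

\phase{Phase II: The group $G$}

In the spirit of the universal groups of Burger and Mozes \cite{BM}, let $G$ consist of the $\gamma\in\Aut(\Gamma)$ with the following property: for each $x\in V\Gamma$ there is $h\in H$ such that $\pi(y^\gamma)=\pi(y)^h$ for all $y\in\{x\}\cup\Gamma(x)$. This set is closed under products, so it is a group.

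\begin{claim}\label{LocallyL}
$(\Gamma,G)$ is a locally-$L$ pair.
\end{claim}

\begin{proof}
The maps $(v,w)\mapsto(v^h,w'w^h)$, with $h\in H$ and $w'\in W$, form a vertex-transitive group of automorphisms of $\widetilde\Delta$. Any such map taking $x_0$ into $\Gamma$ preserves $\Gamma$ and restricts to an element of $G$. Thus $G$ is transitive on $V\Gamma$. Identify $\Gamma(x_0)$ with $\Delta(v_0)$ using $\pi$. By the definition of $G$, we have $G_{x_0}^{\Gamma(x_0)}\leq H_{v_0}^{\Delta(v_0)}$. The maps above with $h\in H_{v_0}$ and $w'=1$ show that equality holds.
\end{proof}

\phase{Phase III: Conclusion}

Let $e$ be the edge of $\Sigma$ joining $\Delta_1$ to $\Delta_{\sigma_B}$, and let $W_0=\langle\zeta(e'):e'\neq e\rangle$. Applying \eqref{Parabolic} in each coordinate gives $|W_0|\leq b$, where $b=(t!)^{|H|}$ does not depend on $M$. Since $g$ acts trivially on $\Sigma$, the map $\hat g\colon(v,w)\mapsto(v^g,w)$ is an automorphism of $\widetilde\Delta$. For a left coset $C$ of $W_0$ in $W$, let $g_C$ be the permutation that agrees with $\hat g$ on $V\Delta\times C$ and fixes all other vertices.

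\begin{claim}\label{Pieces}
Each $g_C$ restricts to an element of $G_{x_0}$.
\end{claim}

\begin{proof}
Let $(u,w')$ be a neighbour of $(v,w)$. Either $w'W_0=wW_0$, or $\overline{uv}=e$, in which case $g$ fixes $u$. It follows that, on $(v,w)$ and all its neighbours, $g_C$ agrees with $\hat g$ if $w\in C$ and with the identity if $w\notin C$. So $g_C$ is an automorphism of $\widetilde\Delta$ satisfying the local condition that defines $G$. It fixes $x_0$ because $v_0\in\Delta_1$, and hence it preserves $\Gamma$.
\end{proof}

Let $z\in V\Delta$ be moved by $g$. There are $|V\Gamma|/|V\Delta|$ vertices of $\Gamma$ over $z$, and each set $V\Delta\times C$ contains at most $b$ of them. So at least $|V\Gamma|/(b|V\Delta|)$ of the $g_C$ act nontrivially on $\Gamma$. They have pairwise disjoint supports, so Claim~\ref{Pieces} gives
\[|G_{x_0}|\geq2^{|V\Gamma|/(b|V\Delta|)}.\]
By Claims~\ref{Large} and~\ref{LocallyL}, letting $M\to\infty$ shows that $L$ has exponential graph growth.\qed

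\section{Some preliminaries on families of subspaces}\label{SecLinear}

The two lemmas in this section amount to a weak form of the theorem that tensor products of semistable multifiltered spaces are semistable. That theorem is due to Faltings and W\"ustholz \cite{FW}; see Andr\'e \cite{Andre} for arbitrary characteristic. We borrow from \cite{FW} the idea of attaching the subspaces to points of a curve, and we give direct proofs of what we need.

Let $\FF$ be an infinite field and $V$ a finite nonempty set. A \emph{system} is a nonzero finite-dimensional $\FF$-space $X$ with a subspace $X_v$ for each $v\in V$. A \emph{test sequence} of length $M$ is a sequence $(v_1,z_1),\ldots,(v_M,z_M)$ in $V\times\FF$ with the $z_i$ distinct. Given a test sequence, a \emph{section} of $X$ is a polynomial $f\in\FF[z]\otimes X$ such that $f(z_i)\in X_{v_i}$ for all $i$. Let $\delta(X)$ be the least $a\geq0$ such that the sections of degree at most $a$ span $\FF(z)\otimes X$ over $\FF(z)$. Note that $\delta(X)\leq M$.

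\begin{lem}\label{Delta}
Fix a test sequence of length $M$, and let $X$, $Y$ and $Z$ be systems.
\begin{enumerate}
\item\label{Delta-det} $\sum_{i=1}^M\codim X_{v_i}\leq\delta(X)\dim X$.
\item\label{Delta-const} If $X_v$ is independent of $v$ and $\delta(X)<M$, then $\delta(X)=0$.
\item\label{Delta-prod} If there is a bilinear map $X\times Y\to Z$ whose image spans $Z$ and which sends $X_v\times Y_v$ into $Z_v$ for all $v$, then $\delta(Z)\leq\delta(X)+\delta(Y)$.
\end{enumerate}
\end{lem}

\begin{proof}
For \pref{Delta-det}, choose $\dim X$ sections of degree at most $\delta(X)$ that are independent over $\FF(z)$. Their determinant is a nonzero polynomial of degree at most $\delta(X)\dim X$. Their values at $z_i$ lie in $X_{v_i}$, so it vanishes there to order at least $\codim X_{v_i}$.

For \pref{Delta-const}, a section of degree less than $M$ has $M$ zeros modulo $X_v$, so its coefficients lie in $X_v$. Hence $X_v=X$ and all constants are sections.

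For \pref{Delta-prod}, extend the map $\FF(z)$-bilinearly. It sends a pair of sections to a section whose degree is at most the sum of their degrees, and it sends a pair of spanning sets to a spanning set.
\end{proof}

\begin{lem}\label{Interpolate}
Let $\eta>0$ and let $X$ be a system such that, for every subspace $Y$ of $X$,
\begin{equation}\label{Semistable}
\frac1{|V|}\sum_{v\in V}\codim(X_v+Y)\leq\eta\codim Y.
\end{equation}
Then there is a test sequence of some length $M\geq1$ for which $\delta(X)\leq2\eta M$.
\end{lem}

\begin{proof}
Let $D=\dim X$. By induction on $M$, we construct a test sequence of length $M$, sections $f_1,\ldots,f_D$ that are independent over $\FF(z)$, and integers $a_j\geq\deg f_j$ with
\begin{equation}\label{Potential}
\sum_{j=1}^D2^{a_j}\leq D(1+\eta)^M.
\end{equation}
This suffices, as it gives $\delta(X)\leq\log D+M\log(1+\eta)$, which is at most $2\eta M$ for large $M$. For $M=0$, take a basis of $X$ and put all $a_j=0$.

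For the inductive step, renumber so that $a_1\leq\cdots\leq a_D$. Since $\FF$ is infinite, we can choose a new point $z_{M+1}$ at which the values of $f_1,\ldots,f_D$ form a basis of $X$. Let $Y_j$ be the span of the first $j$ of these values, and for $v\in V$ let
\[J_v=\{l:X_v+Y_l\neq X_v+Y_{l-1}\}.\]
Exactly $\codim(X_v+Y_j)$ elements of $J_v$ exceed $j$. Put $b_0=2^{a_1}$ and $b_j=2^{a_{j+1}}-2^{a_j}\geq0$ for $1\leq j<D$. Then
\[\sum_{l\in J_v}2^{a_l}=\sum_{j=0}^{D-1}b_j\codim(X_v+Y_j).\]
By \eqref{Semistable}, the average of this quantity over $v$ is at most $\eta\sum_jb_j(D-j)=\eta\sum_l2^{a_l}$. Choose $v=v_{M+1}$ for which it is at most the average.

For $l\in J_v$, replace $f_l$ by $(z-z_{M+1})f_l$ and $a_l$ by $a_l+1$. For $l\notin J_v$, we have $f_l(z_{M+1})\in X_v+Y_{l-1}$, so we can subtract from $f_l$ an $\FF$-linear combination of the old $f_1,\ldots,f_{l-1}$ to make its value at $z_{M+1}$ lie in $X_v$. Its degree is still at most $a_l$. The new polynomials are sections for the longer sequence, and they are independent because the change is triangular with nonzero diagonal. The left side of \eqref{Potential} has grown by a factor of at most $1+\eta$.
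\end{proof}

\section{Proof of Theorem~\ref{Main}\pref{Main-upper}}\label{SecUpper}

Let $L$ be orbit-faithful of degree $d$, let $(\Gamma,G)$ be locally-$L$, and put $V=V\Gamma$ and $n=|V|$. We may assume that $d\geq2$. All constants $c_i$ below depend only on $d$. We write $\cl(R)$ for the composition length of a group $R$. It does not increase on passing to normal subgroups, and it is subadditive over subdirect products.

Besides the classification and standard properties of the generalised Fitting subgroup \cite[Section 31]{Asch}, we use the following results.
\begin{itemize}
\item[(A)] A primitive permutation group $R$ of degree $m$ has $\cl(R)\leq\frac83\log m$ \cite[Theorem 1.3]{GPRV}.
\item[(B)] A soluble completely reducible linear group on a finite vector space $U$ has order at most $|U|^{9/4}$ \cite{Palfy,Wolf}.
\item[(C)] With finitely many exceptions, a nontrivial irreducible complex representation of a simple group of Lie type over $\FF_q$ has degree at least $(q-1)/2$ \cite{LS}.
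\end{itemize}

\phase{Phase I: From local to global faithfulness}

Orbit-faithfulness enters the proof only through the next claim.

\begin{claim}\label{Faithful}
If $K\trianglelefteq G$ and $uv$ is an edge, then $K$ is faithful on $u^K\cup v^K$. If $K$ is abelian, then $|K_v|\leq d$.
\end{claim}

\begin{proof}
Suppose that $g\in K$ fixes pointwise two $K$-orbits $O$ and $O'$, possibly equal, that are joined by an edge. Each $x\in O$ has a neighbour $y\in O'$, and $g\in K_x$ fixes $y^{K_x}$ pointwise. This set is an orbit of the normal subgroup $K_x^{\Gamma(x)}$ of $G_x^{\Gamma(x)}$, so $g$ fixes $\Gamma(x)$ pointwise. Any orbit $O''$ joined to $O$ consists of neighbours of vertices of $O$, and so is fixed pointwise. We may now repeat the argument with $(O'',O)$ in place of $(O,O')$, and connectedness gives $g=1$.

If $K$ is abelian, then $K_{uv}$ fixes $u^K\cup v^K$ pointwise, so $|K_v|=|u^{K_v}|\leq d$.
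\end{proof}

\phase{Phase II: Normal $p$-subgroups}

\begin{claim}\label{pGroups}
Every normal $p$-subgroup $K$ of $G$ satisfies $|K|\leq|v^K|^{2d^2}$.
\end{claim}

\begin{proof}
Let $K$ be a counterexample of least order and put $\eta=1/(2d^2)$. Let $K=K_1>\cdots>K_c>K_{c+1}=1$ be the lower central series of $K$, and let $\FF$ be the algebraic closure of $\FF_p$. For $1\leq j\leq c$, define a system by
\[X^j=\FF\otimes_\ZZ(K_j/K_{j+1}),\qquad X^j_v=\text{the span of the image of }(K_j)_v.\]
Conjugation by $G$ permutes the subspaces $X^j_v$ transitively, so their dimension is independent of $v$.

\smallskip\noindent\emph{Step 1: $X=X^1$ satisfies \eqref{Semistable}.}
Note that $X=\FF\otimes K/\Phi(K)$, where $\Phi(K)$ is the Frattini subgroup. For a subspace $Y$, let $\psi(Y)$ be the left side of \eqref{Semistable} minus the right side. Since
\[\codim(X_v+Y)=\codim X_v-\dim Y+\dim(X_v\cap Y),\]
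we have $\psi(Y+Y')+\psi(Y\cap Y')\geq\psi(Y)+\psi(Y')$. So the subspaces that maximise $\psi$ are closed under intersection, and there is a unique smallest one, say $Y$. Both $G$ and the Frobenius map of $X$ preserve $\psi$, and hence preserve $Y$. Therefore $Y=\FF\otimes R/\Phi(K)$ for some $R\trianglelefteq G$ with $\Phi(K)\leq R\leq K$.

If $R=K$, then $\psi(Y)=0$. Otherwise, the minimality of $K$ gives
\[|K:R|>\bigl(|v^K|/|v^R|\bigr)^{2d^2}=|K:K_vR|^{2d^2}\]
for all $v$, which says that $\codim(X_v+Y)<\eta\codim Y$. In either case the maximum of $\psi$ is at most $0$, as required.

\smallskip\noindent\emph{Step 2: $X^j_v$ depends on $v$ for at most $d-1$ values of $j$.}
The number of orbits of $(K_j)_v$ on $\Gamma(v)$ is independent of $v$, nondecreasing in $j$, and between $1$ and $d$. So, for all but at most $d-1$ values of $j$, the groups $(K_j)_v$ and $(K_{j+1})_v$ have the same orbits on $\Gamma(v)$ for every $v$. For such $j$ and any edge $uv$, we have $(K_j)_v=(K_j)_{uv}(K_{j+1})_v$, and likewise with $u$ and $v$ exchanged. Thus $X^j_u$ and $X^j_v$ are both spanned by the image of $(K_j)_{uv}$. By connectedness, $X^j_v$ is independent of $v$.

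\smallskip\noindent\emph{Step 3: descending the series.}
By Step~1 and Lemma~\ref{Interpolate}, we can fix a test sequence of length $M\geq1$ with $\delta(X^1)\leq M/d^2$. For $2\leq j\leq c$, commutation induces a bilinear map $X^{j-1}\times X^1\to X^j$ whose image spans $X^j$. As $[(K_{j-1})_v,K_v]\leq(K_j)_v$, Lemma~\ref{Delta}\pref{Delta-prod} gives
\[\delta(X^j)\leq\delta(X^{j-1})+M/d^2.\]
Let $t_j\leq d-1$ be the number of $i\leq j$ for which $X^i_v$ depends on $v$, with $t_0=0$. We show by induction that $\delta(X^j)\leq t_jM/d^2$. The bounds above and the inductive hypothesis give
\[\delta(X^j)\leq(t_{j-1}+1)M/d^2<M.\]
If $X^j_v$ depends on $v$, then $t_j=t_{j-1}+1$ and we are done. If not, then $\delta(X^j)=0$ by Lemma~\ref{Delta}\pref{Delta-const}.

In particular $\delta(X^c)<M/d$, so Lemma~\ref{Delta}\pref{Delta-det} gives
\begin{equation}\label{Bottom}
\codim X^c_v<\tfrac1d\dim X^c.
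\end{equation}
Now $K_c$ is an abelian normal subgroup of $G$, so $\dim X^c_v\leq\log d\leq d-1$ by Claim~\ref{Faithful}. Together with \eqref{Bottom}, this gives $\dim X^c<d$, and then \eqref{Bottom} forces $X^c_v=X^c$. Thus $K_c=(K_c)_v\Phi(K_c)$, and so $K_c=(K_c)_v$. A normal subgroup of $G$ that fixes a vertex is trivial, which contradicts $K_c\neq1$.
\end{proof}

The orbit lengths of the groups $O_p(G)$ are pairwise coprime divisors of $n$. Hence the Fitting subgroup satisfies
\begin{equation}\label{Fitting}
|F(G)|\leq n^{2d^2}.
\end{equation}

\phase{Phase III: Components}

\begin{claim}\label{Components}
$G$ has at most $4\log n$ components.
\end{claim}

\begin{proof}
The components (the subnormal quasisimple subgroups) commute pairwise and generate a normal subgroup $E$ of $G$. By Claim~\ref{Faithful}, it suffices to show that at most $2\log n$ of them act nontrivially on a given $E$-orbit $O$.

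Choose a minimal set $J$ of components that generates a group transitive on $O$, and adjoin its members one at a time. At each stage the orbits form a block system for $E$ on $O$, and by minimality the block size at least doubles. So $|J|\leq\log n$. The components outside $J$ generate a group that centralises a transitive group on $O$, so it induces a semiregular group on $O$, of order at most $n$. Each of these components that is nontrivial on $O$ contributes its own composition factor to the induced group, so there are at most $\log n$ of them.
\end{proof}

\phase{Phase IV: Large composition factors}

\begin{claim}\label{LargeFactors}
There are constants $c_1$ and $c_2$ such that the composition factors of $G$ of order greater than $c_1$ have orders with product at most $n^{c_2}$.
\end{claim}

\begin{proof}
Since $\Gamma$ is connected, $G_v$ has a subnormal series whose factors embed in $\SymGrp_d$. So the primes dividing $|G_v|$ are at most $d$, and the simple sections of $G_v$ have order at most $d!$.

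Take a composition series $(G_i)$ of $G$, with factors $T_i=G_i/G_{i-1}$, and let $S_i$ be the image of $G_v\cap G_i$ in $T_i$. Then $\prod_i|T_i:S_i|=n$. It suffices to show that $|T|\leq|T:S|^{c_2}$ whenever $(T,S)=(T_i,S_i)$ and $|T|$ is large enough in terms of $d$. We may assume that $|T|>d!$, so that $S\neq T$, and that $T$ is not sporadic.

If $T$ is cyclic, then $S=1$. If $T$ is alternating of degree $m$, then for each prime $r$ the $r$-part of $|T|$ is at most $r^{m/(r-1)}\leq2^m$. So $|S|\leq2^{dm}\leq|T|^{1/2}$ for large $m$.

Suppose that $T$ is classical of dimension $m$ over $\FF_q$, in characteristic $p$, with $m$ large in terms of $d$. The order formulae show that $|T|\geq q^{m^2/4}$ and that the $p$-part of $|T|$ is at most $|T|^{1/2}$. The natural module has at most $q^{2m}$ elements. By Maschke's theorem and (B), the $r$-part of $|T|$ is therefore at most $q^{5m}$ for each prime $r\neq p$. Hence $|S|\leq|T|^{1/2}q^{5dm}\leq|T|^{3/4}$.

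In the remaining cases, $T$ is of Lie type over $\FF_q$ with rank bounded in terms of $d$, so $|T|$ is at most a bounded power of $q$. Applying (C) to the permutation representation on the cosets of $S$ gives $|T:S|\geq(q-1)/2\geq q^{1/2}$ once $|T|$ is large.
\end{proof}

\phase{Phase V: Conclusion}

Let $F^*$ be the generalised Fitting subgroup of $G$. The quotient $F^*/F(G)$ is a direct product of simple groups, one for each component. By \eqref{Fitting} and Claims~\ref{Components} and~\ref{LargeFactors},
\begin{equation}\label{GenFitting}
|F^*|\leq n^{2d^2}c_1^{4\log n}n^{c_2}=n^{c_3}.
\end{equation}

\begin{claim}\label{Length}
$\cl(G)\leq4\log|F^*|$.
\end{claim}

\begin{proof}
Let $U_1,\ldots,U_s$ be the factors below $F^*$ in a chief series of $G$ passing through $F^*$. If $U_i$ is abelian, then $U_i\rtimes G/C_G(U_i)$ is primitive of degree $|U_i|$. If it is nonabelian, then it is the unique minimal normal subgroup of $G/C_G(U_i)$, and a maximal subgroup not containing it gives a faithful primitive action of degree at most $|U_i|$. In both cases (A) gives $\cl(G/C_G(U_i))\leq\frac83\log|U_i|$. So $D=\bigcap_iC_G(U_i)$ satisfies $\cl(G/D)\leq\frac83\log|F^*|$.

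The group $D$ acts trivially on the factors of a normal series of $F^*$. Hence $D\cap F^*$ lies in the hypercentre of $D$, and $D/C_D(F^*)$ is nilpotent. As $C_G(F^*)\leq F^*$, the quotient $D/(D\cap F^*)$ is nilpotent, and therefore so is $D$. Thus $D\leq F^*$ and $\cl(D)\leq\log|F^*|$.
\end{proof}

Combining Claims~\ref{LargeFactors} and~\ref{Length} with \eqref{GenFitting}, we obtain
\[|G|\leq c_1^{\cl(G)}n^{c_2}\leq n^{4c_3\log c_1+c_2},\]
which completes the proof of Theorem~\ref{Main}.\qed

\section{Proof of Theorem~\ref{AlmostAll}}\label{SecCount}

By Theorem~\ref{Main}\pref{Main-exp}, it is enough to show that few transitive groups are orbit-faithful.

\begin{lem}\label{Few}
A transitive orbit-faithful group $L$ of degree $n\geq2$ has $\cl(L)\leq4\sqrt n\log n$.
\end{lem}

\begin{proof}
In a maximal chain of block systems, choose consecutive systems whose block sizes satisfy $b\leq\sqrt n<b'$, and let $K\leq K'$ be the kernels of $L$ on them. As $K$ is faithful on an orbit, it embeds in $\SymGrp_b$. Also $L/K'$ embeds in $\SymGrp_{n/b'}$. So each of $K$ and $L/K'$ has composition length at most $\frac12\sqrt n\log n$.

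The stabiliser of a block of size $b'$ acts primitively on the blocks of size $b$ inside it. Hence $K'/K$ is a subdirect product of $n/b'<\sqrt n$ groups, each normal in a primitive group of degree at most $n$. By (A), $\cl(K'/K)\leq\frac83\sqrt n\log n$.
\end{proof}

Every finite simple group is generated by two elements, so a group as in Lemma~\ref{Few} is generated by at most $8\sqrt n\log n$ permutations. Summing over the degrees gives
\begin{equation}\label{NonExp}
\Perm(n)-\Exp(n)\leq n\,(n!)^{8\sqrt n\log n}\leq n\,2^{8n^{3/2}\log^2n}.
\end{equation}

Lower bounds on $\Perm(n)$ that suffice here are well known (see \cite{LMM}); we include a short argument. Let $n$ be large, choose $k$ with $2^{k+1}\leq n<2^{k+2}$, and put $j=\lfloor k/2\rfloor$. Let $R_i$ be the space of polynomial functions $\FF_2^k\to\FF_2$ of degree at most $i$. Any subspace $U$ with $R_{j-1}\leq U\leq R_j$ contains the constants and is invariant under translations. So the maps
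\[(x,y)\mapsto(x+a,\,y+f(x)),\qquad a\in\FF_2^k,\ f\in U,\]
form a transitive group on $\FF_2^k\times\FF_2$, and this group determines $U$. The dimension of $R_j/R_{j-1}$ is $r=\binom kj\geq2^k/(k+1)\geq n/(4\log n)$, so there are at least $2^{\lfloor r^2/4\rfloor}$ choices for $U$. A permutation isomorphism class contains at most $n!$ of these groups, and hence
\[\log\Perm(n)\geq\frac{n^2}{64\log^2n}-1-n\log n.\]
Comparing this with \eqref{NonExp} proves Theorem~\ref{AlmostAll}.\qed

\end{document}
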